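\documentclass[letterpaper,english]{smfart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\eua}{{\mathfrak a}}
\newcommand{\eug}{{\mathfrak g}}
\newcommand{\euh}{{\mathfrak h}}
\newcommand{\eup}{{\mathfrak p}}
\newcommand{\eus}{{\mathfrak s}}
\newcommand{\euso}{\mathfrak{so}}
\newcommand{\eusl}{\mathfrak{sl}}
\newcommand{\eusp}{\mathfrak{sp}}
\newcommand{\eugl}{\mathfrak{gl}}
\newcommand{\euspin}{\mathfrak{spin}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\Hom}{\operatorname{Hom}}
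\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\w}{\wedge}
\newcommand{\eps}{\varepsilon}

\title[Generality of Ricci-flat metrics]
      {The local generality of Ricci-flat metrics\\
       with arbitrary holonomy\\
       and of metrics with parallel spinor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every subalgebra~$\euh\subset\euso(p,q)$, I show that the Ricci-flat
metrics with holonomy in~$\euh$ depend locally on functions of exactly $d$
variables, where $d$ is the dimension of the cone swept out by the complex
null $2$-planes whose bivectors lie in~$\euh_\bbC$. Every subalgebra
generated by such bivectors is the holonomy algebra of a Ricci-flat metric.
I apply this to Bryant's problem of finding the generality of metrics with a
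parallel spinor field, for every signature and every algebraic type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The Riemannian counts}

Four kinds of irreducible Riemannian holonomy allow a parallel spinor field.
Each of them forces the Ricci tensor to vanish, and for each the size of the
space of local solutions is known~\cite{Br87,Br96}. Up to diffeomorphism,
the metrics depend on
\begin{itemize}
\item $2$ functions of $2l{-}1$ variables for $\SU(l)$;
\item $2l$ functions of $2l{+}1$ variables for $\Symp(l)$;
\item $6$ functions of $6$ variables for $\G_2$; and
\item $12$ functions of $7$ variables for $\Spin(7)$.
\end{itemize}
Each count comes from an analysis of the structure equations of the
particular group.

\subsection{Indefinite signature}

An indefinite metric can have reducible holonomy without being a product, so
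there are far more cases. The irreducible holonomies that fix a spinor are
listed in~\cite{BK}. The Lorentzian holonomy algebras are known~\cite{Le},
as are the Ricci-flat ones among them~\cite{Ga10}, and Lorentzian metrics
with a parallel spinor are well understood~\cite{FF,AKM,AGK}. In higher
index, the literature treats particular families, such as the subalgebras of
split~$\eug_2$ in~\cite{FK} and the Lorentz--K\"ahler algebras
in~\cite{Ga19}. The latter paper also shows that an algebra can pass
Berger's first test and still fail to be a holonomy algebra.

In~\cite{Br00}, Bryant posed the problem of determining the local generality
of the metrics with a parallel spinor field of a given algebraic type, both
with and without the condition $\Ric=0$. He solved it for most types up to
dimension~$6$ and for pure spinors, and he described the $(10,1)$-metrics
with a parallel null spinor. He pointed out that no precise statement was
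available for the generality of an arbitrary type. He also noticed that the
Ricci-flat count is often, but not always, the same for different types.
In signature~$(4,3)$, for instance, it is $6$ functions of $6$ variables
whether or not the spinor is null.

I will give a formula for the number of variables that holds for every
holonomy algebra, whether or not it fixes a spinor. Its proof uses no
classification.

\subsection{Arbitrary holonomy}\label{ssec:results}

Let $V=\bbR^{p,q}$, with $n=p+q\ge4$, and let $\euh\subset\euso(V)$ be any
subalgebra. A real-analytic germ of a metric has holonomy in~$\euh$ when it
can be written as $g=\la\theta,\theta\ra$ for a $V$-valued coframe~$\theta$
that satisfies
\begin{equation}\label{eq:structure}
d\theta=-\omega\w\theta,\qquad\text{with $\omega$ taking values in $\euh$.}
\end{equation}
For each such germ with $\Ric(g)=0$, record the components in this coframe of
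\[
(R,\nabla R,\ldots,\nabla^rR)
\]
at the origin. Let $\delta(r)$ be the dimension of the Zariski closure of
the set of all these tuples. Such a tuple is equivalent to the
$(r{+}2)$-jet of~$g$ in normal coordinates. Thus $\delta(r)$ counts the free
Taylor coefficients modulo diffeomorphism, with an excess of at most
$\dim\euh$ from the choice of frame.

I will say that the metrics \emph{depend on functions of $d$ variables} if
$\delta(r)/r^d$ stays between two positive constants as $r\to\infty$, and
that they \emph{depend on $s$ functions of $d$ variables} if
$\delta(r)\sim s\,r^d/d!$. For a system in involution, this agrees with
Cartan's count by the last nonzero character.

A \emph{null bivector} is a nonzero element $\xi\w e$ of
$\Lambda^2V_\bbC=\euso(V_\bbC)$ such that the plane spanned by $\xi$ and~$e$
is totally null. Set
\begin{equation}
\Xi(\euh)=\text{the union of the planes of all null bivectors in $\euh_\bbC$.}
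\end{equation}
This is a closed algebraic subcone of the null cone of~$V_\bbC$. The two
general results are these.

\begin{itemize}
\item[(A)] \emph{For every $\euh\subset\euso(p,q)$ with $\Xi(\euh)$ nonempty,
the Ricci-flat metrics with holonomy in~$\euh$ depend on functions of exactly
$\dim_\bbC\Xi(\euh)$ variables. If $\Xi(\euh)$ is empty, then $\delta(r)$ is
bounded, i.e., they depend on finitely many constants.}
\item[(B)] \emph{If $\euh_\bbC$ is generated by null bivectors, then there is
a real-analytic Ricci-flat metric of type $(p,q)$ whose holonomy algebra
equals~$\euh$.}
\end{itemize}

The proof of~(A) gives explicit upper and lower bounds for~$\delta(r)$ at
every order; see~\eqref{eq:sandwich}. For $\SU(l)$, $\G_2$, and $\Spin(7)$,
the cone~$\Xi$ is the whole null cone. For $\Symp(l)$, it is the cone of
rank one tensors in $\bbC^{2l}\otimes\bbC^2$, and the numbers $2l$ and
$2l{+}1$ in the list above are its degree and its dimension.
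Statement~(B) includes the local existence of metrics with all of these
holonomies, in all of their real forms, and in particular the local existence
theorems of~\cite{Br87}. It applies equally to algebras that are neither
irreducible nor reductive.

\subsection{Parallel spinors}\label{ssec:introspin}

Let $\psi$ be a nonzero element of a finite-dimensional real module over the
Clifford algebra of~$V$. The module need not be irreducible, so $\psi$ may
stand for several spinors at once. The subspace
\[
N(\psi)=\{\,v\ |\ v\cdot\psi=0\,\}
\]
is totally null. Its dimension~$k$ is the \emph{nullity} of~$\psi$. If
$\euh$ is the stabilizer of~$\psi$, then $\Xi(\euh)$ consists of the complex
null vectors~$\xi$ with $\dim N(\xi\cdot\psi)\ge2$.

Let $m{+}1$ be the nullity of $\xi\cdot\psi$ for a general complex null
vector~$\xi$, where $\xi$ is required to be orthogonal to $N(\psi)$ if $k=1$.

\begin{itemize}
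\item[(C)] \emph{In every signature with $n\ge4$, the metrics with a parallel
spinor field of type~$\psi$ have the following local generality, where
$(s,d)$ stands for $s$ functions of $d$ variables.}
\end{itemize}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & all metrics & Ricci-flat metrics\\ \hline
$k\ge2$ & $\bigl(\frac12k(k{-}1),\ n\bigr)$ & $\bigl(k(k{-}1),\ n{-}1\bigr)$\\
$k=1$ & $(1,\ n{-}1)$ & $\bigl(m(m{+}1),\ n{-}2\bigr)$\\
$k=0$, $m>0$ & $\bigl(m(m{+}1),\ n{-}1\bigr)$ & the same\\
$k=0$, $m=0$ & $d=\dim\Xi\le n{-}2$, as in (A) & the same
\end{tabular}
\end{center}

The types in the third row are classified in~\S\ref{sssec:k0}. They are
those with stabilizer of type $\G_2$ or $\Spin(7)$, together with two
infinite series. The coincidences that Bryant observed occur because the
Ricci-flat count depends on $\xi\cdot\psi$, which is a spinor in two fewer
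dimensions; see~\S\ref{ssec:low}.

In~(A), and in the last row of~(C), the number of variables is determined
exactly, but the number of functions is only bounded above and below. I do
not know whether it always equals the upper bound, which is the count for the
linearized equations.

\subsection{Relations with physics and with earlier work}

A null bivector is the curvature direction of a complex gravitational plane
wave. The main point of this article is that any finite number of such waves
with curvature in~$\euh_\bbC$ can be superposed as a formal solution, for
generic frequencies, without enlarging the holonomy beyond~$\euh_\bbC$.

Expansions of solutions in products of exponentials are familiar in physics
as Berends--Giele recursions~\cite{BG} or perturbiners~\cite{RS,GJ}, and the
recursion in~\S\ref{sssec:ricci} is of that kind. The idea that the Einstein
equations propagate a holonomy reduction is known from the Cauchy problem for
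parallel spinors~\cite{AMM}. The role of null bivectors is analogous to that
of rank one elements for $G$-structures of infinite type~\cite{GQS}.

Two observations make these ideas work for an arbitrary~$\euh$. First, the
frequency of each wave may be moved within its null plane, and after a generic
move the only resonances are among waves that do not interact. Second, at
every other frequency the Yang--Mills equation forces the connection
into~$\euh_\bbC$. Convergence is not needed, since the Riquier--Ritt
existence theorem supplies analytic solutions from formal ones.

\section{Algebraic background on waves and spinors}\label{sec:algebra}

\subsection{Notation}

Throughout this section, $V$, $\euh$, and all Clifford modules are
complexified, and the subscript~$\bbC$ is dropped. The inner product is
complex bilinear. It identifies $V$ with~$V^*$, and $\Lambda^2V$
with~$\euso(V)$ by the rule
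\begin{equation}
(\xi\w e)\,v=\la\xi,v\ra\,e-\la e,v\ra\,\xi .
\end{equation}
For $\xi\ne0$, set $\euh_\xi=\euh\cap(\xi\w V)$. I write $\Xi$ for
$\Xi(\euh)$.

The set of null bivectors in~$\euh$ is invariant under the adjoint group
of~$\euh$, so its span is an ideal. In particular, if $\euh$ is generated
by null bivectors, then it is spanned by them.

\subsection{Linearized curvature}\label{ssec:linear}

Let $\cK_0$ be the space of tensors $R\in S^2\euh$ that satisfy the first
Bianchi identity and have zero Ricci contraction. For $\xi\in V$, let
$\xi\w R\in\Lambda^3V\otimes\euh$ be the wedge product on the first factor.
For $j\ge1$, let $\cK_j\subset S^jV\otimes\cK_0$ be the subspace defined by
the second Bianchi identity, i.e., the kernel of the linear map
\[
\xi^j\otimes R\longmapsto\xi^{j-1}\otimes(\xi\w R).
\]
For $\xi\ne0$, set
\begin{equation}
\begin{split}
\cK(\xi)&=\{\,R\in\cK_0\ |\ \xi\w R=0\,\}=\cK_0\cap S^2\euh_\xi\,,\\
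\cW(\xi)&=\operatorname{span}\{\,A\otimes A\ |\
            A\in\euh_\xi\ \text{is a null bivector}\,\}.
\end{split}
\end{equation}
A null bivector satisfies $A\w A=0$ and $A^2=0$. These are the first Bianchi
identity and the Ricci condition for $A\otimes A$, so
$\cW(\xi)\subset\cK(\xi)$. Finally, let $\cW_j\subset\cK_j$ be the sum of
the spaces $\xi^j\otimes\cW(\xi)$ over all $\xi\neq0$.

\subsubsection{Two modules}
Let $\cP$ be the ring of polynomials in~$\xi\in V$. Regard
$\cP\otimes\cK_0^*$ as the space of polynomials in $(\xi,R)$ that are linear
in~$R$. Its quotient by the submodule generated by the components of
$\xi\w R$ is the graded module
\[
M=\textstyle\bigoplus_j\cK_j^*\,,
\]
whose fiber at $\xi\ne0$ is $\cK(\xi)^*$. Its quotient by the submodule of
polynomials that vanish whenever $R\in\cW(\xi)$ is
\[
M'=\textstyle\bigoplus_j\cW_j^*\,.
\]
Thus $M'$ is a quotient of~$M$, and the annihilator of~$M'$ is the ideal
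of~$\Xi$.

Because $R$ has zero Ricci contraction, the interior product $\iota_\xi R$
is, up to a constant, a trace of $\xi\w R$. Hence its components vanish
in~$M$. The identity
$\la\xi,\xi\ra R=\iota_\xi(\xi\w R)+\xi\w\iota_\xi R$ then gives
\begin{equation}\label{eq:box}
\la\xi,\xi\ra\,M=0 .
\end{equation}

\subsubsection{The support}
Suppose that $\xi\ne0$ and that $R\in\cK(\xi)$ is nonzero. Let
$U\subset\euh_\xi$ be the image of~$R$. Since $\iota_\xi R=0$, every nonzero
$\xi\w e\in U$ annihilates~$\xi$. This says that
$\la\xi,\xi\ra=\la\xi,e\ra=0$.

If $\dim U\ge2$, then $e$ can be chosen to be null, since the ground field
is~$\bbC$. If $\dim U=1$, the Ricci contraction of~$R$ is a nonzero multiple
of $\la e,e\ra\,\xi\otimes\xi$, so $e$ is null again. In either case,
$\xi\in\Xi$.

Thus, away from the origin, \emph{$M$ and $M'$ have the same support,
namely~$\Xi$}. If $\Xi$ is empty, it follows that $\cK_j=0$ for large~$j$.

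\subsubsection{Growth}\label{sssec:growth}
Suppose that $\Xi$ is nonempty, of dimension~$d$. By the theory of the
Hilbert polynomial \cite[\S I.7]{Ha},
\begin{equation}\label{eq:hilbert}
\sum_{j\le r}\dim\cK_j\sim\mu\,\frac{r^d}{d!}\,,\qquad
\sum_{j\le r}\dim\cW_j\sim\mu'\,\frac{r^d}{d!}\,,\qquad 0<\mu'\le\mu .
\end{equation}
Here $\mu=\sum_X\deg X\cdot\operatorname{length}M_X$, where $X$ runs over the
$d$-dimensional components of~$\Xi$ and $M_X$ is the localization of~$M$ at
the generic point of~$X$. The number $\mu'$ is given by the same formula
for~$M'$.

Let $w_X$ be the dimension of $\cW(\xi)$ for general $\xi\in X$. There are
$w_X$ elements $\lambda_i\in\cK_0^*$ that are independent on $\cW(\xi)$ for a
Zariski dense set of $\xi\in X$. If $\sum p_i\lambda_i=0$ in~$M'$, then each
$p_i$ vanishes on~$X$. Hence $M'_X$ has length at least~$w_X$, and
\begin{equation}\label{eq:mult}
\sum_X w_X\deg X\ \le\ \mu'\ \le\ \mu .
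\end{equation}
Equality holds throughout if each $X$ satisfies two conditions:
\begin{itemize}
\item[(i)] $\cK(\xi)=\cW(\xi)$ for general $\xi\in X$;
\item[(ii)] the ideal of $X$ annihilates~$M_X$.
\end{itemize}
Indeed, by~(ii) the length of $M_X$ is the dimension of the general fiber
of~$M$ on~$X$, and by~(i) this dimension is~$w_X$.

\subsection{Stabilizers of spinors}\label{ssec:spinors}

Now let $\euh$ be the stabilizer of a nonzero element~$\psi$ of a Clifford
module~$\bbS$, and write $N=N(\psi)$ and $k=\dim N$. The Clifford relation
is $vw+wv=-2\la v,w\ra$, so $\xi\w e$ lies in~$\euh$ if and only if
\begin{equation}\label{eq:stab}
\bigl(\xi e+\la\xi,e\ra\bigr)\psi=0 .
\end{equation}

Let $\xi$ be null, with $\xi\psi\ne0$. Multiplying~\eqref{eq:stab} by~$\xi$
gives $\la\xi,e\ra=0$, and then \eqref{eq:stab} reads $e\xi\psi=0$.
Conversely, $N(\xi\psi)$ is a null subspace that contains~$\xi$, so each of
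its elements satisfies~\eqref{eq:stab}. Hence
\begin{equation}\label{eq:hxi}
\euh_\xi=\xi\w N(\xi\psi),\qquad m(\xi):=\dim\euh_\xi=\dim N(\xi\psi)-1 .
\end{equation}
All the nonzero elements of $\euh_\xi$ are null bivectors. Therefore
\begin{equation}\label{eq:KequalsW}
\cK(\xi)=\cW(\xi)=S^2\euh_\xi\,,
\quad\text{of dimension $\tfrac12m(\xi)\bigl(m(\xi)+1\bigr)$.}
\end{equation}
If instead $0\ne\xi\in N$, then $\euh$ contains $\xi\w\xi^\perp$, which
contains a null bivector because $n\ge4$. This confirms the description
of~$\Xi$ in~\S\ref{ssec:introspin}.

For $\nu\in N$, one has
$\nu e\xi\psi=2\bigl(\la\nu,\xi\ra e-\la\nu,e\ra\xi\bigr)\psi$, so
\begin{equation}\label{eq:nutrick}
e\xi\psi=0\quad\text{implies}\quad\la\nu,\xi\ra\,e-\la\nu,e\ra\,\xi\in N .
\end{equation}
In particular, if $\xi$ is null and not orthogonal to~$N$, then
$N(\xi\psi)=\bbC\xi\oplus(N\cap\xi^\perp)$, and so
\begin{equation}\label{eq:mk}
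m(\xi)=k-1 .
\end{equation}

Suppose that $m(\xi)=m>0$ for general null~$\xi$. Then $\Xi$ is the whole
null cone, which is irreducible and of degree~$2$. Conditions (i) and~(ii)
hold by \eqref{eq:KequalsW} and~\eqref{eq:box}. In this case, then,
\begin{equation}\label{eq:fullcone}
d=n-1,\qquad\mu=\mu'=m(m+1).
\end{equation}

\subsubsection{Nullity at least two}\label{sssec:k2}
By~\eqref{eq:mk}, the formula~\eqref{eq:fullcone} applies with $m=k-1$.

\subsubsection{Nullity one}\label{sssec:k1}
Let $N=\bbC\nu$. By~\eqref{eq:mk}, $\Xi$ lies in~$\nu^\perp$. If
$\xi\in\nu^\perp$ is null and not in~$N$, then $\xi\w\nu$ is a null bivector
in~$\euh$. Thus $\Xi$ is the null cone of~$\nu^\perp$, which has dimension
$n{-}2$ and degree~$2$. It is irreducible unless $n=4$, when it consists of
two planes, with $m=1$ on each. Condition~(i) holds by~\eqref{eq:KequalsW}.

To check~(ii), let $X$ be a component of~$\Xi$, with function field~$\bbF$.
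The local ring~$\cO$ of the null cone of~$V$ along~$X$ is a discrete
valuation ring with uniformizer $\ell=\la\nu,\xi\ra$. By~\eqref{eq:box},
$M_X$ is an $\cO$-module of finite length. Suppose that $\ell M_X\ne0$. Then
$M_X$ maps onto $\cO/\ell^2\simeq\bbF[\eps]$, where $\eps^2=0$. Over this
ring, the tautological vector is a null vector $\hat\xi=\xi+\eps\xi'$ with
$\la\nu,\hat\xi\ra=\eps$ and $\xi\notin N$. The surjection is given by an
element $R\in\cK_0\otimes\bbF[\eps]$, nonzero modulo~$\eps$, with
$\hat\xi\w R=0$. Taking a value of~$R$ gives a vector $\hat e=e+\eps e'$
such that
\[
\hat\xi\w\hat e\in\euh\otimes\bbF[\eps]\qquad\text{and}\qquad\xi\w e\ne0 .
\]

As before, \eqref{eq:stab} yields $\la\hat\xi,\hat e\ra=0$ and
$\hat e\hat\xi\psi=0$. By~\eqref{eq:nutrick}, the vector
$\eps\hat e-\la\nu,\hat e\ra\hat\xi$ is a multiple of~$\nu$. Its constant
term shows that $\la\nu,e\ra=0$, and its $\eps$-term then shows that $e$ is a
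combination of $\xi$ and~$\nu$. After subtracting a multiple of $\hat\xi$
from~$\hat e$, I can assume that $e=\beta\nu$ with $\beta\ne0$. The
$\eps$-terms of $\la\hat\xi,\hat e\ra=0$ and $\hat e\hat\xi\psi=0$ now read
\[
\la\xi,e'\ra=-\beta,\qquad e'\xi\psi=2\beta\psi .
\]
Multiplying the second equation by~$e'$ shows that
$2\beta e'+\la e',e'\ra\xi$ is a multiple of~$\nu$. Its inner product
with~$\xi$ must therefore vanish, but that inner product is $-2\beta^2$.
This contradiction proves~(ii). Thus, for $k=1$,
\begin{equation}\label{eq:k1}
d=n-2,\qquad\mu=\mu'=m(m+1).
\end{equation}

To compute~$m$, choose a complement $V_0$ to $N$ in~$\nu^\perp$ and regard
$\psi$ as a spinor for~$V_0$. As such it has nullity zero. For null
$\xi_0\in V_0$, the space $N(\xi_0\psi)$ contains~$\nu$ and so lies
in~$\nu^\perp$. Consequently,
\begin{equation}\label{eq:m0}
m=m_0+1,
\end{equation}
where $m_0$ is the number~$m$ for $\psi$ as a spinor for~$V_0$. When
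$\dim V_0\le3$, one has $m_0=0$.

\subsubsection{Nullity zero}\label{sssec:k0}
Suppose that $k=0$. If $m=0$, then $\Xi$ is a proper closed subset of the
null cone, so $d\le n-2$. I will now find all the types with $m>0$, i.e.,
those for which $\Xi$ is the whole null cone.

\paragraph{Irreducible type}
Suppose that $\euh$ acts irreducibly on~$V$. Let $\xi\w e\in\euh$ be a null
bivector. If $v$ is orthogonal to~$\xi$ but not to~$e$, then
$\xi\in\euh\,v$. So the relation $\xi\in\euh\,v$ holds on a dense
constructible subset of the irreducible variety of pairs $(\xi,v)$ with
$\xi\ne0$ null and $v\perp\xi$. It follows that $\euh\,v=v^\perp$ for
general~$v$.

Being irreducible, $\euh$ is the complexification of the Lie algebra of a
compact group of rotations of~$\bbR^n$, and by what has just been shown this
group is transitive on the unit sphere. By the Montgomery--Samelson--Borel
list \cite[7.13]{Be}, $\euh$ is one of
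\[
\euso(n),\qquad\eusp(l)\oplus\eusp(1)\ \ (n=4l\ge8),\qquad
\euspin(9),\qquad\eug_2,\qquad\euspin(7).
\]
The first fixes no spinor. In the second, the null bivectors are the rank one
elements of $\eusp(l)$, so $\dim\Xi=2l+1<n-1$. In the third, every nonzero
nilpotent element has rank at least~$4$, since this is the rank of a long
root vector.

This leaves $\eug_2$, with $n=7$, and $\euspin(7)$, with $n=8$. Each fixes a
single line in the spin representation, and for $\euspin(7)$ this is a line of
half-spinors. Now, $\xi\psi$ is a spinor for $\xi^\perp/\xi$, and its
nullity in that space is~$m(\xi)$. Every nonzero spinor in dimension~$5$ is
pure, and so is every nonzero half-spinor in dimension~$6$. Hence $m=2$
for~$\eug_2$ and $m=3$ for~$\euspin(7)$.

\paragraph{Reducible type}
Suppose that $\euh$ preserves a proper nonzero subspace~$U$. If
$V=U\oplus U^\perp$, then each element of rank two in~$\euh$ lies in
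$\Lambda^2U$ or in $\Lambda^2U^\perp$, so $\Xi$ is not the whole null cone.
Thus $U\cap U^\perp\ne0$, and there is a minimal nonzero invariant null
subspace~$T$. Let $l=\dim T$.

Let $\xi\notin T^\perp$ be null and let $0\ne A\in\euh_\xi$. Then
$0\ne AT\subset T$, so $A=\xi\w t$ for some $t\in T$. This means that $\xi$
lies in the null subspace $L_t=N(t\psi)$; note that $t\psi\ne0$ because
$k=0$. The variety of pairs $([t],\xi)$ with $\xi\in L_t$ therefore dominates
the null cone. Its dimension is at most $(l-1)+n/2\le n-1$. It follows that
$n=2l$, that $\dim L_t=l$ for general~$t$, and that a general~$\xi$ lies in
$L_t$ for only finitely many~$[t]$. The last statement says that $m=1$.

The image of $\euh$ in $\eugl(T)$ is irreducible and contains an element of
rank one. By a theorem of Cartan (see~\cite{GQS}), its derived algebra is
$\eusl(T)$, or else $\eusp(T,\sigma)$ for a symplectic form~$\sigma$. Lift
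this derived algebra to a subalgebra $\eus\subset\euh$, and choose an
$\eus$-invariant null complement $T^*$ to~$T$. Then
$\bbS=\Lambda T^*\otimes C$ for some multiplicity space~$C$, where $T$ acts
by interior product and $T^*$ by exterior product, up to constant factors.

If $\eus=\eusl(T)$, the invariance of~$\psi$ gives
$\psi=1\otimes c_0+\vol\otimes c_1$. If $\eus=\eusp(T,\sigma)$ with $l\ge4$,
it gives $\psi=\sum\sigma^j\otimes c_j$. In the latter case, the elements of
$t\w L_t\subset\euh$ act on~$T$ as multiples of $t\otimes\iota_t\sigma$, so
$\dim(L_t\cap T)\ge l-1$. Thus the $\eus$-module $\euh\cap\Lambda^2T$
contains a nonzero decomposable bivector, and hence contains all the
primitive bivectors. These do not annihilate $\sigma^j$ for $2\le j\le l/2$,
so $c_j=0$ for $j\ge2$. In both cases,
\begin{equation}\label{eq:series}
\psi=1\otimes c_0+\phi\otimes c_1\,,\qquad
\text{with $\phi$ a volume form or a symplectic form on~$T$.}
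\end{equation}

Conversely, for a spinor of the form~\eqref{eq:series}, $\Xi$ is the whole
null cone. To see this, write a general null vector as $\xi=t'+\tau$, with
$t'\in T$, $\tau\in T^*$, and $\tau(t')=0$. If $\phi$ is a volume form, then
$\xi\w t'\in\euh$. If $\phi$ is symplectic, write $\tau=\iota_t\phi$; then
$\xi t\psi=0$, so $\xi\w t\in\euh$.

In conclusion, \emph{the types with $k=0$ and $m>0$ are those whose
complexified stabilizer is $\eug_2$ $(m=2)$ or $\euspin(7)$ $(m=3)$, together
with the remaining spinors of nullity zero of the form~\eqref{eq:series}
$(m=1)$}. The series with $\phi$ a volume form includes the spinors of
Ricci-flat K\"ahler metrics. For the other series, compare the null-K\"ahler
metrics of~\cite{Du}.

\paragraph{The remaining types}
No such list can be expected when $k=m=0$. Let $V=T\oplus T^*$ with
$T=T_0\oplus T_1$, and let $\eua\subset\Hom(T_1,T_0)$ be any subspace. Let
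$v_i$ be a basis of~$T_0$, with dual basis~$v^i$, and let $\vol_1$ be a
volume form on~$T_1$. The common stabilizer of the spinors $1$ and $\vol$ in
$\Lambda T^*$ is $\eusl(T)$. Adding the forms $\iota_{v_i}\vol$ and a basis
of $T_1^*$ cuts it down to $\Hom(T_1,T_0)$. For $b\in\Hom(T_0,T_1)$, an
element~$a$ of this algebra sends $\sum v^i\w\iota_{bv_i}\vol_1$ to
$-\tr(ab)\vol_1$. So $\eua$ is the stabilizer of a finite collection of
spinors.

The null bivectors in~$\eua$ are its elements of rank one. They form an
arbitrary linear section of a Segre variety, and every projective variety is
isomorphic to such a section.

\section{Ricci-flat metrics with holonomy in a given algebra}\label{sec:metrics}

From now on, $V$ and $\euh$ are real again, and in this section $\euh$ is
arbitrary. The spaces $\cK_j$ and $\cW_j$ are invariant under complex
conjugation. I will show that, for all~$r$,
\begin{equation}\label{eq:sandwich}
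\sum_{j\le r}\dim\cW_j\ \le\ \delta(r)\ \le\ \sum_{j\le r}\dim\cK_j\,.
\end{equation}

\subsection{The upper bound}\label{ssec:upper}

For a Ricci-flat solution of~\eqref{eq:structure}, the tensor $\nabla^jR$
lies in $V^{\otimes j}\otimes\cK_0$ and satisfies the second Bianchi identity
in its innermost derivative index. By the Ricci identities, exchanging two
adjacent derivative indices changes it by a universal polynomial in the
derivatives of lower order.

For $j\le r$, these polynomial identities define a real algebraic set~$Y_r$
that contains all the tuples $(R,\ldots,\nabla^rR)$. Two points of~$Y_r$ with
the same image in~$Y_{r-1}$ differ by a real element of~$\cK_r$. The
right-hand inequality in~\eqref{eq:sandwich} follows by induction on~$r$.

\subsection{Superposition of waves}\label{ssec:waves}

Let $A_1,\ldots,A_L$ be null bivectors in~$\euh_\bbC$, not necessarily
distinct, and set $A_{L+i}=\overline{A_i}$. Let $\Pi_i$ be the plane
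of~$A_i$. For a multi-index $\alpha=(\alpha_1,\ldots,\alpha_{2L})$, say that
$\alpha$ is \emph{interacting} if there are $i$ and~$j$ with
$\alpha_i\alpha_j\ne0$ such that $\Pi_i$ is not orthogonal to~$\Pi_j$. Since
the planes are null, this requires $i\ne j$.

\subsubsection{The frequencies}\label{sssec:freq}
For $\xi_i\in\Pi_i$, set $\xi_\alpha=\sum\alpha_i\xi_i$. If $\alpha$ is
interacting, then
\[
\la\xi_\alpha,\xi_\alpha\ra=2\sum_{i<j}\alpha_i\alpha_j\la\xi_i,\xi_j\ra
\]
is a nonzero polynomial on $\Pi_1\times\cdots\times\Pi_{2L}$. It remains
nonzero on the real form of this space defined by
$\xi_{L+i}=\overline{\xi_i}$. There are only countably many multi-indices.
Hence, for a dense set of choices of nonzero $\xi_i$ in this real form,
\begin{equation}\label{eq:nonres}
\la\xi_\alpha,\xi_\alpha\ra\ne0\qquad\text{for every interacting $\alpha$.}
\end{equation}
Fix such a choice, and write $A_i=\xi_i\w e_i$ with
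$e_{L+i}=\overline{e_i}$.

I will work in the ring $\bbC[[t_1,\ldots,t_{2L}]]$, with differentiation in
the variable $x\in V$ defined by
\begin{equation}
dt_i=t_i\,\la\xi_i,dx\ra .
\end{equation}
Thus $t_i$ stands for a small multiple of $\exp\la\xi_i,x\ra$. The formulae
and identities of Riemannian geometry are polynomial in the derivatives of
the metric and in its inverse, so they hold for metrics with coefficients in
this ring. Let $J$ consist of the series in which only monomials $t^\alpha$
with interacting~$\alpha$ occur. It is an ideal, it is closed under
differentiation, and its elements vanish to second order in~$t$.

\subsubsection{The first approximation}
Set
\begin{equation}\label{eq:first}
\theta^\circ=dx+\sum_it_i\,\la e_i,dx\ra\,e_i\,,\qquad
\omega^\circ=\sum_it_i\,\la e_i,dx\ra\,A_i\,.
\end{equation}
Any term that contains $t_it_j$ times an inner product of a vector in~$\Pi_i$
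with a vector in~$\Pi_j$ lies in~$J$. Modulo~$J$, therefore, the metric of
$\theta^\circ$ is
\[
g^\circ=\la dx,dx\ra+2\sum_it_i\la e_i,dx\ra^2,
\]
and one has $\omega^\circ\w\omega^\circ\equiv0$ and
\[
\begin{split}
d\theta^\circ&=\sum_it_i\,\la\xi_i,dx\ra\w\la e_i,dx\ra\,e_i
     \equiv-\omega^\circ\w\theta^\circ,\\
d\omega^\circ&\equiv
     \sum_it_i\,\la\xi_i,\theta^\circ\ra\w\la e_i,\theta^\circ\ra\,A_i\,.
\end{split}
\]
So, modulo~$J$, the form $\omega^\circ$ is the Levi-Civita connection
of~$\theta^\circ$, and the curvature is
\begin{equation}\label{eq:Rlinear}
R\equiv\sum_it_i\,A_i\otimes A_i\mod J .
\end{equation}
In particular, every metric congruent to $g^\circ$ modulo~$J$ has its Ricci
tensor in~$J$.

\subsubsection{The Ricci tensor}\label{sssec:ricci}
I now correct $g^\circ$ by terms in~$J$, one degree at a time. Suppose that
$g\equiv g^\circ\bmod J$ and that $\Ric(g)=\sum\rho_\alpha t^\alpha$ has no
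terms of degree less than~$a$. Only interacting $\alpha$ occur in this sum.
For $|\alpha|=a$, the coefficient of $t^\alpha$ in the contracted Bianchi
identity is
\begin{equation}\label{eq:contracted}
\rho_\alpha(\xi_\alpha,\cdot)=\tfrac12(\tr\rho_\alpha)\,\xi_\alpha\,.
\end{equation}
Adding $h\,t^\alpha$ to~$g$, with $h\in S^2V_\bbC$, changes $\Ric(g)$ by
\[
\tfrac12\bigl(-\la\xi_\alpha,\xi_\alpha\ra\,h
   +\xi_\alpha\otimes b+b\otimes\xi_\alpha\bigr)\,t^\alpha,
\qquad\text{where}\quad b=h(\xi_\alpha,\cdot)-\tfrac12(\tr h)\,\xi_\alpha\,,
\]
plus terms of higher degree. By~\eqref{eq:nonres}, I can take
$h=2\rho_\alpha/\la\xi_\alpha,\xi_\alpha\ra$. Then $b=0$
by~\eqref{eq:contracted}, and the term $\rho_\alpha t^\alpha$ is cancelled.

Doing this for all interacting $\alpha$ of degree~$a$, for $a=2,3,\ldots$ in
turn, yields a formal metric~$g$ with
\begin{equation}
g\equiv g^\circ\mod J\qquad\text{and}\qquad\Ric(g)=0 .
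\end{equation}

\subsubsection{The connection}\label{sssec:connection}
The next step is to find an orthonormal coframe for~$g$ whose connection form
takes values in~$\euh_\bbC$. Write $g=\la G\,dx,dx\ra$ with $G$ self-adjoint,
and start with $\theta=G^{1/2}dx$, where the square root is given by the
binomial series. Then $\theta\equiv\theta^\circ\bmod J$. Its Levi-Civita
form is
\[
\omega=\sum_{\alpha\ne0}\omega_\alpha t^\alpha,\qquad
\omega_\alpha\in V_\bbC^*\otimes\euso(V_\bbC),
\]
and $\omega\equiv\omega^\circ\bmod J$. Hence $\omega_\alpha$ takes values
in~$\euh_\bbC$ whenever $\alpha$ is not interacting.

Let $\Omega=d\omega+\omega\w\omega$. Since $g$ is Ricci-flat, the second
Bianchi identity implies the Yang--Mills equation. In the coordinates~$x$,
with $\Gamma$ denoting the Christoffel symbols of~$g$, it reads
\begin{equation}\label{eq:YM}
g^{ij}\bigl(\partial_i\Omega_{jk}+[\omega(\partial_i),\Omega_{jk}]
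   -\Gamma^l_{ij}\Omega_{lk}-\Gamma^l_{ik}\Omega_{jl}\bigr)=0 .
\end{equation}
Note that the metric enters only through scalar coefficients.

Suppose that $\omega_\beta$ takes values in~$\euh_\bbC$ for all $|\beta|<a$,
and let $\alpha$ be interacting, of degree~$a$. Consider the coefficient
of~$t^\alpha$ in~\eqref{eq:YM}. Since $\omega$ and $\Gamma$ have no constant
terms, $\omega_\alpha$ enters only through the flat Maxwell operator. Every
other term is a scalar multiple of a component of some $\omega_\beta$ with
$|\beta|<a$, or of an iterated bracket of such components. All of these lie
in~$\euh_\bbC$. Thus
\[
\la\xi_\alpha,\xi_\alpha\ra\,\omega_\alpha
   -\xi_\alpha\otimes\omega_\alpha(\xi_\alpha)\ \in\ V_\bbC^*\otimes\euh_\bbC\,.
\]
By~\eqref{eq:nonres}, this says that
$\omega_\alpha-\xi_\alpha\otimes\lambda_\alpha$ takes values in~$\euh_\bbC$,
where
\[
\lambda_\alpha=\omega_\alpha(\xi_\alpha)/\la\xi_\alpha,\xi_\alpha\ra
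   \ \in\ \euso(V_\bbC).
\]

Set $u=\exp\bigl(\sum\lambda_\alpha t^\alpha\bigr)$, summing over the
interacting~$\alpha$ of degree~$a$, and replace $\theta$ by the orthonormal
coframe~$u\theta$. The new connection form is $u\omega u^{-1}-du\,u^{-1}$.
Nothing changes modulo~$J$ or in degree less than~$a$. In degree~$a$, the
coefficient $\omega_\alpha$ is replaced by
$\omega_\alpha-\xi_\alpha\otimes\lambda_\alpha$. So the induction continues,
and the successive coframes converge as formal series. In the limit,
$d\theta=-\omega\w\theta$ with $\omega$ taking values in~$\euh_\bbC$.

\subsubsection{Reality}
No choices were made in \S\ref{sssec:ricci} or~\S\ref{sssec:connection}.
Hence $\theta$ and~$\omega$ are invariant under complex conjugation combined
with the exchange of $t_i$ and~$t_{L+i}$. Substitute
\[
t_i=c_i\exp\la\xi_i,x\ra,\qquad\text{where}\quad
c_i=a_i+\sqrt{-1}\,b_i\,,\quad c_{L+i}=a_i-\sqrt{-1}\,b_i\quad(i\le L).
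\]
The result is a Ricci-flat solution of~\eqref{eq:structure} with coefficients
in the ring $\bbR[[a,b,x]]$. By~\eqref{eq:Rlinear}, at $x=0$ it satisfies
\begin{equation}\label{eq:jets}
\nabla^jR=\sum_{i=1}^{2L}c_i\ \xi_i^{\,j}\otimes A_i\otimes A_i
   +\text{terms of degree at least $2$ in $(a,b)$.}
\end{equation}

\subsection{Analytic solutions}\label{ssec:analytic}

Let $\cD$ be the ring of differential polynomials with constant real
coefficients in finitely many unknown functions of~$x$, and let $\cD_j$ be the
subring of those of order at most~$j$. I will use the existence theorem of
Riquier and Ritt in the following form \cite[Chapters VIII and IX]{Ri}; for
modern accounts, see \cite[\S3]{GLR} and \cite[\S2]{LRSS}.

\begin{quote}
\emph{Let $\eup\subset\cD$ be a prime differential ideal. There is a
$\Delta\in\cD\setminus\eup$ such that, for all large~$j$, every real zero of
$\eup\cap\cD_j$ at which $\Delta\ne0$ is the $j$-jet at the origin of a
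real-analytic solution of~$\eup$.}
\end{quote}

Here $\Delta$ is the product of the initials and separants of a
characteristic set of~$\eup$ for an orderly Riquier ranking. The solution is
the one whose parametric derivatives of order greater than~$j$ vanish at the
origin. The theorem is usually stated over~$\bbC$. However, the remaining
Taylor coefficients are real rational functions of the given ones, so a real
jet gives a real solution.

Take as unknowns the coefficients of~$\theta$, the entries of the inverse
matrix, and the coefficients of~$\omega$ in a basis of~$\euh$. The equation
defining the inverse, the equation~\eqref{eq:structure}, and the equation
$\Ric=0$ are then given by elements of~$\cD$. So are the components of the
tensors~$\nabla^jR$. The formal solution of~\S\ref{ssec:waves} is a
differential homomorphism $\cD\to\bbR[[a,b,x]]$. Its kernel~$\eup$ is a prime
differential ideal that contains all the equations.

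A sum of squares in $\bbR[[a,b,x]]$ vanishes only if each term does. So
$\eup\cap\cD_j$ is a real prime ideal. By the real Nullstellensatz
\cite[\S4.1]{BCR}, the real points of its variety~$Z_j$ are Zariski dense
in~$Z_j$.

Suppose that $P_1,\ldots,P_w\in\cD$ are algebraically independent
modulo~$\eup$, and take $j$ large. Then $Z_j$ has a smooth real point at
which $\Delta\ne0$ and at which the differentials of the $P_i$ along~$Z_j$ are
independent. The implicit function theorem and the Riquier--Ritt theorem now
give the following conclusion.

\begin{itemize}
\item[$(*)$] \emph{If $P_1,\ldots,P_w$ are algebraically independent on the
formal solution, then their values at the origin, on real-analytic
Ricci-flat solutions of~\eqref{eq:structure}, include a nonempty open subset
of~$\bbR^w$.}
\end{itemize}

\subsection{Local generality}

Fix~$r$, and let $w=\sum_{j\le r}\dim\cW_j$. Consider the vectors
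\[
\bigl(A\otimes A,\ \xi\otimes A\otimes A,\ \ldots,\
      \xi^r\otimes A\otimes A\bigr),
\]
where $A\in\euh_\bbC$ is a null bivector and $\xi$ lies in its plane. Since
$\xi$ can be rescaled, they span $\cW_0\oplus\cdots\oplus\cW_r$. Choose
finitely many pairs $(\xi_i,A_i)$ whose vectors span this space. Spanning is
an open condition, so the $\xi_i$ can be moved within their planes to
satisfy~\eqref{eq:nonres}.

By~\eqref{eq:jets}, there are then $w$ real linear functions $P_i$ of
$(R,\ldots,\nabla^rR)$ whose values at $x=0$ on the formal solution are series
in $(a,b)$ with linearly independent linear parts. Such series are
algebraically independent. By~$(*)$, the tuples $(R,\ldots,\nabla^rR)$ of
analytic solutions project onto a subset of~$\bbR^w$ with nonempty interior.
Hence $\delta(r)\ge w$, which completes the proof of~\eqref{eq:sandwich}.

If $\Xi$ is empty, the right-hand side of~\eqref{eq:sandwich} is bounded.
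Otherwise, with $d=\dim\Xi$, the formulae~\eqref{eq:hilbert} give
\begin{equation}\label{eq:asymptotic}
0<\mu'\le\liminf_{r\to\infty}\frac{d!\,\delta(r)}{r^d}
      \le\limsup_{r\to\infty}\frac{d!\,\delta(r)}{r^d}\le\mu .
\end{equation}
Thus, \emph{the Ricci-flat metrics with holonomy in~$\euh$ depend on functions
of exactly $\dim\Xi(\euh)$ variables}. This proves~(A).

\subsection{Curvature and holonomy}

Suppose that $\euh_\bbC\ne0$ is generated by null bivectors. It is then
spanned by them, so I can take $A_1,\ldots,A_L$ to be a basis
of~$\euh_\bbC$. Let $P\in\cD$ be the determinant of $R\in S^2\euh$ in a real
basis of~$\euh$. By~\eqref{eq:jets}, its value at $x=0$ on the formal
solution is
\[
\det\Bigl(\,\sum_{i=1}^{2L}c_i\,A_i\otimes A_i\Bigr)
   +\text{terms of degree greater than $L$.}
\]
The coefficient of $c_1\cdots c_L$ in this series is nonzero. The series is
therefore nonconstant, and hence transcendental over~$\bbR$.

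By~$(*)$, there is a real-analytic Ricci-flat solution
of~\eqref{eq:structure} on a ball with $P\ne0$ at the origin. The image of
its curvature operator at the origin is all of~$\euh$. Its holonomy algebra
contains this image and is contained in~$\euh$. Thus \emph{its holonomy
algebra equals~$\euh$}, which proves~(B).

\section{Metrics with parallel spinor fields}\label{sec:parspin}

Now let $\euh$ be the stabilizer of a spinor~$\psi$, with $N=N(\psi)$ of
dimension~$k$. Locally, a metric has a parallel spinor field of type~$\psi$
if and only if it has holonomy in~$\euh$.

\subsection{With the Ricci condition}

By \eqref{eq:fullcone} and~\eqref{eq:k1}, one has $\mu=\mu'=m(m{+}1)$ except
possibly when $k=m=0$, and $m=k-1$ when $k\ge2$. The second column of the
table in~(C) now follows from~\eqref{eq:asymptotic}.

\subsection{Without the Ricci condition}

A parallel spinor satisfies $\Ric(v)\cdot\psi=0$ for all~$v$. So when $k=0$
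the metric is automatically Ricci-flat, and there is nothing more to do.
Assume that $k\ge1$.

\subsubsection{The upper bound}
Define $\delta^+$, $\cK^+_j$, $\cK^+(\xi)$, and $M^+$ as before, but without
the Ricci condition. Then $\cK^+(\xi)=S^2\euh_\xi$, and the argument
of~\S\ref{ssec:upper} gives $\delta^+(r)\le\sum_{j\le r}\dim\cK^+_j$.

If $\xi$ is not null, then $e$ can be taken orthogonal to~$\xi$
in~\eqref{eq:stab}, and Clifford multiplication by~$\xi$ is invertible. Hence
\begin{equation}\label{eq:nonnull}
\euh_\xi=\xi\w(N_\bbC\cap\xi^\perp).
\end{equation}
For $k\ge2$, it follows that $M^+$ has rank $\frac12k(k{-}1)$ over~$\cP$. So
the upper bound is asymptotic to $\frac12k(k{-}1)\,r^n/n!$.

For $k=1$, with $N=\bbR\nu$, the formulae \eqref{eq:nonnull}
and~\eqref{eq:mk} show that $M^+$ is supported on the
hyperplane~$\nu^\perp$, where its general fiber has dimension~$1$.
Condition~(ii) is checked as in~\S\ref{sssec:k1}, now using the local ring
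of~$V_\bbC$ along~$\nu^\perp$. This time $\la\hat\xi,\hat\xi\ra$ is
invertible, so I can take $\hat e$ orthogonal to~$\hat\xi$, and
\eqref{eq:stab} gives $\hat e=\hat\beta\nu$. Then
$0=\la\hat\xi,\hat e\ra=\eps\hat\beta$, which forces $e=0$. Thus $M^+$ has
length~$1$ along~$\nu^\perp$, and the upper bound is asymptotic to
$r^{n-1}/(n{-}1)!$.

\subsubsection{The lower bound}
Here it is enough to use the normal form that Bryant and Kath found for pure
spinors (see~\cite{Br00}), with more transverse variables. Choose linear
coordinates $(x^i,y_i,z^a)$ on~$V$ such that $N$ is spanned by the
$\partial/\partial y_i$ and the inner product is
$2\,dy_i\,dx^i+\sum\epsilon_a(dz^a)^2$, with $\epsilon_a=\pm1$. Consider the
metrics
\begin{equation}\label{eq:walker}
g=2\,dy_i\,dx^i+\sum_a\epsilon_a(dz^a)^2+2f_{ij}(x,y,z)\,dx^i\,dx^j,
\qquad\frac{\partial f_{ij}}{\partial y_j}=0,
\end{equation}
where $f_{ij}=f_{ji}$. The Christoffel formula gives
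\[
\nabla dx^i=\frac{\partial f_{jl}}{\partial y_i}\,dx^j\otimes dx^l,\qquad
\nabla dz^a=\epsilon_a\frac{\partial f_{jl}}{\partial z^a}\,dx^j\otimes dx^l .
\]
So, in the coframe $(dx^i,\ dy_i+f_{ij}dx^j,\ dz^a)$, the connection form
preserves~$N$, has zero trace on~$N$, and acts trivially on $N^\perp/N$. Its
values are therefore sums of bivectors $\nu\w v$ with $\nu\in N$ and
$v\perp\nu$. Each of these annihilates~$\psi$. Thus every
metric~\eqref{eq:walker} has a parallel spinor field of type~$\psi$.

Regard $f$ as a function on~$V$ with values in~$S^2N$. The admissible
polynomials~$f$ of degree at most $r{+}2$ form a vector space. It contains
the real and imaginary parts of $\la\xi,\cdot\,\ra^{j+2}\,\nu\otimes\nu$ for
all $j\le r$, $\nu\in N_\bbC$, and $\xi\perp\nu$. At $f=0$, the image of the
derivative of the map $f\mapsto(R,\ldots,\nabla^rR)$ therefore contains the
real and imaginary parts of the tensors
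\[
\xi^j\otimes(\xi\w\nu)\otimes(\xi\w\nu).
\]
The rank of this derivative is a lower bound for $\delta^+(r)$.
By~\eqref{eq:nonnull}, the tensors $(\xi\w\nu)\otimes(\xi\w\nu)$ span
$\cK^+(\xi)$ whenever $\xi$ is not null. So the argument
of~\S\ref{sssec:growth} shows that this lower bound has the same leading term
as the upper bound. This gives the first column of the table and completes
the proof of~(C).

\subsection{Some particular types}\label{ssec:low}

\subsubsection{Types $(4,3)$, $(4,4)$, and $(5,4)$}
Let $\psi$ be any nonzero element of the $8$-dimensional spin representation
of $\Spin(4,3)$. For general null~$\xi$, the product $\xi\psi$ is a nonzero
spinor in dimension~$5$, and is therefore pure. So $m=2$, whether or not
$\psi$ is null, and the Ricci-flat metrics depend on $6$ functions of $6$
variables in both cases. This accounts for the coincidence that
motivated~\cite{Br00}.

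In the same way, every nonzero half-spinor of type~$(4,4)$ has $m=3$ and gives
$12$ functions of $7$ variables. In type~$(5,4)$, the product $\xi\psi$ is a
spinor in dimension~$7$, where purity is no longer automatic. Accordingly,
the count there depends on the type of~$\psi$, as Bryant found.

\subsubsection{Type $(4,2)$}
The case of a null spinor $s\in\bbC^{2,2}$ was left open in~\cite{Br00}. After
complexification, $\psi$ is a pair $(s,s')\in\bbC^4\oplus(\bbC^4)^*$ with
$s'(s)=0$, and $N_\bbC=s\w\ker s'\subset\Lambda^2\bbC^4$. So $k=2$. These
metrics depend on one function of six variables, and the Ricci-flat ones
depend on two functions of five variables.

\subsubsection{Types $(5,1)$, $(9,1)$, and $(10,1)$}
A half-spinor of type $(5,1)$ or $(9,1)$ has $k=1$, and so does a null spinor
of type $(10,1)$. The stabilizer in $\euso(V_0)$ is $\eusp(1)\subset\euso(4)$,
$\euspin(7)\subset\euso(8)$, or $\euspin(7)\subset\euso(9)$, respectively.
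By~\S\ref{sssec:k0}, the corresponding values of $m_0$ are $1$, $3$, and~$0$.
By~\eqref{eq:m0}, the Ricci-flat metrics depend on
\begin{itemize}
\item $6$ functions of $4$ variables in type $(5,1)$;
\item $20$ functions of $8$ variables in type $(9,1)$; and
\item $2$ functions of $9$ variables in type $(10,1)$.
\end{itemize}
The first of these is the other six-dimensional case left open
in~\cite{Br00}.

Without the Ricci condition, each of the three families depends on one
function of $n{-}1$ variables. (In type $(5,1)$, the construction
in~\cite{Br00} involves two functions of five variables. One of them is
absorbed by the freedom, noted there, to add such a function to the null
coordinate.)

\end{document}
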